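# A midpoint proof that John's position is not good for approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that a convex body $K\subset\mathbb R^n$ in John's position can force every polytope $P$ with $K\subset P\subset RK$ to have at least $\exp\big(C\frac{n^2}{R^2}\log\frac{R^2}{n}\big)$ facets. We give a proof of under a page, consisting of one norm computation and one elementary count. A single explicit body, a regular simplex with one extra convex constraint, works for all $R$. In a separate section we show that the bound is optimal up to the value of $C$.

## 1. Introduction

The *John ellipsoid* of a convex body is the unique ellipsoid of maximal volume contained in it. If it is centered at the origin, John's theorem [6] gives a polytope $P$ with $O(n^2)$ facets such that $K\subset P\subset nK$. For symmetric bodies the factor $n$ improves to $\sqrt n$, and Barvinok [3] obtained a nearly optimal trade-off between the factor and the number of facets. Huang showed that general bodies behave very differently.

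**Theorem (Huang [4, Theorem 1.2]).** *There are universal constants $c_0,c_1,C>0$ with the following property. For large $n$ and $c_0\sqrt n\le R\le c_1n$, there is a convex body $K\subset\mathbb R^n$ whose John ellipsoid is centered at the origin, such that every polytope $P$ with $K\subset P\subset RK$ has at least $\exp\big(C\frac{n^2}{R^2}\log\frac{R^2}{n}\big)$ facets.*

I know of no proof other than the original one. It cuts a simplex by a random family of half-spaces that depends on $R$, and it rests on four auxiliary propositions. Huang and Rudelson [5] recently proved lower bounds for other centers, the barycenter and the Santaló point. Like [4], they use a random system of vectors and count by estimating the coefficients of convex combinations.

### What is new

Let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^{n+1}$, let $\mathbf 1=e_0+\dots+e_n$, and let $\|\cdot\|$ be the Euclidean norm. We work in the $n$-dimensional Euclidean space $H=\{x:x_0+\dots+x_n=0\}$. Define
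$$
\Delta=\{x\in H:\ x_i\ge -1\text{ for all }i\},\qquad K=\{x\in\Delta:\ \|x\|\le 2x_0+4\}.
$$
Then $\Delta$ is a regular simplex centered at the origin, and $K$ is compact and convex.

**Theorem 1.** *The John ellipsoid of $K$ is a ball centered at the origin. If $\sqrt n\le R\le n/100$, then every polytope $P$ with $K\subset P\subset RK$ has at least*
$$
\exp\Big(\frac1{40000}\,\frac{n^2}{R^2}\,\log\frac{2R^2}{n}\Big)
$$
*facets.*

This contains Huang's theorem, with $c_0=1$, $c_1=1/100$ and $C=1/40000$. In addition, the body is explicit and does not depend on $R$.

The main contribution is the proof, which is given in full in Section 2. Its only outside input is the existence and uniqueness of the John ellipsoid. Section 3 compares it with the original. Section 4, which is not needed for Theorem 1, proves a matching upper bound.

Two ideas are borrowed. From [4] we keep the plan of cutting a regular simplex outside its inscribed ball and testing it at points indexed by $k$-element sets, tilted towards one vertex and compared by whether the sets overlap in more than $k/2$ elements. The second idea is that if two points violate the same linear inequality, so does their midpoint. This is the "hiding set" principle from integer programming, due to Kaibel and Weltge [7] following Jeroslow; see [1, §2.2] for its graph-coloring form.

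## 2. Proof of Theorem 1

**The John ellipsoid.** The John ellipsoid $B$ of $\Delta$ is unique, so it is invariant under all permutations of the coordinates. It is therefore a ball centered at $0$. Its radius is less than $2$, because $e_1-e_0$ lies on the boundary of $\Delta$. Since $2x_0+4\ge2$ on $\Delta$, we get $B\subset K\subset\Delta$. Hence $B$ is also the John ellipsoid of $K$.

**Points outside $RK$ with midpoints in $K$.** Put
$$
k=\Big\lfloor\Big(\frac{n}{100R}\Big)^2\Big\rfloor,\qquad t=\frac{n+1}{1+2\sqrt k}.
$$
Then $1\le k\le n$ and $t\ge n/(3\sqrt k)\ge30R$. Below, $I$ and $J$ range over all $k$-element subsets of $\{1,\dots,n\}$. Let
$$
z_I=te_0+\frac{2t}{\sqrt k}\sum_{i\in I}e_i-\mathbf 1 .
$$
The coordinates of $z_I$ are at least $-1$ and sum to $0$, so $z_I\in\Delta$. The midpoint $x=\frac12(z_I+z_J)\in\Delta$ satisfies
$$
x_0=t-1,\qquad \|x+\mathbf 1\|^2=t^2\Big(3+\frac{2|I\cap J|}{k}\Big). \tag{1}
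$$
This has two consequences.

**(a)** *If $|I\cap J|\le k/2$, then $\frac12(z_I+z_J)\in K$.* Indeed, $x\perp\mathbf 1$, so
$$
\|x\|\le\|x+\mathbf 1\|\le2t\le2x_0+4 .
$$

**(b)** *No $z_I$ lies in $RK$.* Indeed, take $J=I$, so that $x=z_I$. Since $\|\mathbf 1\|=\sqrt{n+1}\le2R$,
$$
\|x\|\ge\sqrt5\,t-2R>2t+\frac t5-2R\ge 2t+4R>2x_0+4R .
$$

**Counting facets.** Let $K\subset P\subset RK$, where $P$ has $N$ facets. By (b), every $z_I$ violates one of the $N$ facet inequalities of $P$. If $z_I$ and $z_J$ violate the same inequality, so does their midpoint. That midpoint is then outside $K$, so $|I\cap J|>k/2$ by (a).

For fixed $I$, the proportion of sets $J$ with $|I\cap J|>k/2$ is at most $2^k(k/n)^{k/2}$. Indeed, $I$ has $2^k$ subsets, and a given subset of size $s>k/2$ is contained in a proportion
$$
\frac kn\cdot\frac{k-1}{n-1}\cdots\frac{k-s+1}{n-s+1}\le\Big(\frac kn\Big)^{k/2}
$$
of the sets $J$.

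Each facet inequality is therefore violated by at most a proportion $(4k/n)^{k/2}$ of the points $z_J$. Hence
$$
N\ \ge\ \Big(\frac n{4k}\Big)^{k/2}\ \ge\ \Big(\frac{2R^2}{n}\Big)^{n^2/(40000R^2)},
$$
where the last step uses $\frac12\big(\frac n{100R}\big)^2\le k\le\big(\frac n{100R}\big)^2$. $\qquad\blacksquare$

## 3. Comparison with the original proof

In [4], each test point has its own cutting half-space and must lie deep inside all the other cutting half-spaces. A well-separated family of sets therefore has to be constructed before the body can be defined. Here no separation is needed to define the body, because averaging two test points with small overlap shortens them enough to bring them into $K$. The steps of [4] change as follows.

| In [4] | Here |
|---|---|
| A facet criterion, proved by decomposing facet normals in the polar body, which loses a factor $2R$ (Proposition 3.1) | The complement of a half-space is convex |
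| Two families of tilted unit vectors (Proposition 3.2), inner products in a section of the simplex (Proposition 3.4), and estimates against the contact points | Identity (1) |
| A hypergeometric tail estimate (Proposition 3.3), followed by a random selection and a union bound over pairs | The bound $2^k(k/n)^{k/2}$, with no selection |
| A monotonicity argument in $R$ to absorb the factor $2R$ | Not needed |

**Remark (a polytopal example).** Huang remarks that his body is a polytope, and that every approximating $P$ has at least $c/n$ times as many facets. Our argument gives this too, with $1/2$ in place of $c/n$.

Fix $R$, and let $\mathcal C$ be a maximal family of $k$-sets with pairwise intersections of size at most $k/2$. Every $k$-set meets some member of $\mathcal C$ in more than $k/2$ elements, so the count above gives $|\mathcal C|\ge(n/4k)^{k/2}$. Let
$$
K'=\big\{x\in\Delta:\ \langle x,z_I\rangle/\|z_I\|\le2x_0+4\ \text{ for all }I\in\mathcal C\big\}.
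$$
Then $K\subset K'\subset\Delta$, so the polytope $K'$ has John ellipsoid $B$. The points $z_I$ with $I\in\mathcal C$ lie outside $RK'$ by the inequality in (b), and their pairwise midpoints lie in $K'$ by (a). So every polytope between $K'$ and $RK'$ has at least $|\mathcal C|$ facets. Being $n$-dimensional, it also has at least $n+1$ facets. On the other hand, $K'$ has at most $|\mathcal C|+n+1$ facets.

## 4. The bound is optimal

The following complement shows that the body $K$ is as hard to approximate as any body in John's position, up to the constant in the exponent. I have not seen this statement in the literature.

**Theorem 2.** *Let $n\ge4$ and $\sqrt n\le R\le n$. Let $L\subset\mathbb R^n$ be a convex body whose John ellipsoid is centered at the origin. Then there is a polytope $P$ with $L\subset P\subset RL$ that has at most $\exp\big(67\frac{n^2}{R^2}\log\frac{2R^2}n\big)$ facets.*

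After a linear map, we may assume that the John ellipsoid of $L$ is the unit ball. The polar body $L^\circ$ then lies in the unit ball. We use two published results.

* **John's theorem** [6]. There are unit vectors $u_1,\dots,u_m\in L^\circ$ and weights $c_i>0$, with $m\le n(n+3)/2\le n^2$, such that $\sum c_iu_i=0$ and $\sum c_i\,u_i\otimes u_i=\mathrm{Id}$. In particular, $\sum c_i=n$.

* **Barthe's reverse Brascamp–Lieb inequality** [2]. For such $u_i$ and $c_i$, let $f:\mathbb R\to[0,\infty)$ and $h:\mathbb R^n\to[0,\infty)$ be integrable. If $h(\sum c_i\theta_iu_i)\ge\prod f(\theta_i)^{c_i}$ for all $\theta\in\mathbb R^m$, then $\int h\ge(\int f)^n$.

The Gaussian packing step below follows Talagrand's proof of the dual Sudakov inequality; see [8, §3.3].

*Proof.* Put
$$
s=\frac{n^2}{R^2}\ge1,\qquad A=\frac{2R^2}n\ge2,\qquad \lambda=\sqrt{2\log A},\qquad \rho=\frac{8n\lambda}R,
$$
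and let $Z=\{\sum c_i\theta_iu_i:|\theta_i|\le1\text{ for all }i\}$. This set is convex and symmetric. Since $\sum c_i\theta_iu_i=\sum c_i(1+\theta_i)u_i$ and $0\in\operatorname{conv}\{u_i\}$, we have
$$
Z\subset 2n\operatorname{conv}\{u_1,\dots,u_m\}. \tag{2}
$$

Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. If $x=\sum c_i\theta_iu_i$, then by Cauchy–Schwarz
$$
\|x\|^2=\sum c_i\theta_i\langle x,u_i\rangle\le\Big(\sum c_i\theta_i^2\Big)^{1/2}\|x\|,
$$
so $\|x\|^2\le\sum c_i\theta_i^2$. Barthe's inequality therefore applies with $f$ the density of $\gamma_1$ restricted to $[-\lambda,\lambda]$ and $h$ the density of $\gamma_n$ restricted to $\lambda Z$. It gives
$$
\gamma_n(\lambda Z)\ge\gamma_1([-\lambda,\lambda])^n\ge(1-e^{-\lambda^2/2})^n=(1-1/A)^n\ge e^{-2n/A}=e^{-s}.
$$
For $y\in L^\circ$ we have $\|y\|\le1$. By the symmetry of $Z$, and since $\rho^2/2=64s\log A$,
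$$
\gamma_n(\rho y+\lambda Z)=e^{-\rho^2\|y\|^2/2}\int_{\lambda Z}\cosh\langle\rho y,x\rangle\,d\gamma_n(x)\ge A^{-64s}e^{-s}\ge A^{-66s}.
$$

Choose a maximal family $y_1,\dots,y_M\in L^\circ$ for which the sets $\rho y_j+\lambda Z$ are pairwise disjoint. The last estimate gives $M\le A^{66s}$. By maximality, $L^\circ$ is covered by the sets
$$
y_j+\frac{2\lambda}\rho Z=y_j+\frac R{4n}Z .
$$
Let $Q$ be the convex hull of all the $y_j$ and $u_i$. By (2), and since $R\ge2$ and $0\in Q$,
$$
Q\subset L^\circ\subset Q+\tfrac R2\,Q\subset RQ .
$$
Thus $P=Q^\circ$ satisfies $L\subset P\subset RL$ and has at most $M+n^2$ facets. Finally, Bernoulli's inequality gives $A^s\ge s(A-1)\ge sA/2=n$, so
$$
M+n^2\le A^{66s}+A^{2s}\le A^{67s}.\qquad\blacksquare
$$
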